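\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prob}[dfn]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\proj}{{\rm proj}}

\begin{document}
\title{\bf\Large The shape of the feasible region of hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feasible region of a family $\cF$ of $r$-uniform hypergraphs records the limiting shadow density and edge density of large $\cF$-free hypergraphs. Liu and Mubayi proved that it is the region under a left-continuous, almost everywhere differentiable function, and that for every $r\ge 3$ this function can have a jump.

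We give short elementary proofs of both statements. The first follows from compactness and one edge-deletion lemma. For the second we keep the family of Liu and Mubayi, and replace their stability analysis by an exact description: a hypergraph avoids this family if and only if it is a star or has no $r+1$ vertices that are pairwise covered by edges. This treats all $r$ at once, and shows that the function falls from its maximum $r!/r^r$ directly to zero.
\end{abstract}

\section{Introduction}
We identify an $r$-uniform hypergraph, or $r$-graph, $\cH$ with its set of edges, and write $V(\cH)$ for its vertex set and $v(\cH)=|V(\cH)|$. Its shadow $\partial\cH$ is the $(r-1)$-graph on $V(\cH)$ formed by the $(r-1)$-subsets of its edges. For a family $\cF$ of $r$-graphs, $\cH$ is $\cF$-free if none of its subgraphs is isomorphic to a member of $\cF$. Families may be infinite, and we assume that each of their members has an edge.

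The Tur\'an problem asks how large an $\cF$-free $r$-graph on a given vertex set can be (see the survey \cite{KE11}), while the Kruskal--Katona theorem says how large an $r$-graph with a given shadow size can be. Liu and Mubayi \cite{LM} introduced the following object, which captures both questions asymptotically.

\begin{dfn}[Feasible region]
Let $r\ge 3$ and let $\cF$ be a family of $r$-graphs.
\begin{enumerate}[label=(\alph*)]
\item The edge density and the shadow density of an $n$-vertex $r$-graph $\cH$ are $d(\cH)=|\cH|/\binom nr$ and $d(\partial\cH)=|\partial\cH|/\binom n{r-1}$.
\item A sequence $(\cH_k)_{k=1}^\infty$ of $r$-graphs realizes $(x,y)$ if $v(\cH_k)\to\infty$, $d(\partial\cH_k)\to x$ and $d(\cH_k)\to y$.
\item The feasible region $\Omega(\cF)$ consists of the points realized by sequences of $\cF$-free $r$-graphs. Its projection to the $x$-axis is $\proj\Omega(\cF)$, and for $x$ in this set $g(\cF,x)=\sup\{y:(x,y)\in\Omega(\cF)\}$.
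\end{enumerate}
\end{dfn}

The main results of \cite{LM} are that $g(\cF)$ is always fairly regular, and that it need not be continuous. Later work has found other unexpected behavior. The function can have infinitely many local maxima \cite{LIU}, and the set on which it attains its global maximum can have any finite size \cite{LM2,LMR}, can be an interval \cite{HLLMZ}, and can be a Cantor-type set \cite{LP}. We know of no proof of the two main results other than the one in \cite{LM}, and our aim is to give a simpler one. Statement numbers from \cite{LM} refer to the arXiv version of November 2019.

\subsection{General results about $\Omega(\cF)$}
The first theorem contains Theorem 1.11 of \cite{LM}, together with Propositions 1.3 and 1.7 and Observation 1.5 there.

\begin{thm}[Liu--Mubayi \cite{LM}]\label{thm-shape}
Let $r\ge 3$ and let $\cF$ be a family of $r$-graphs.
\begin{enumerate}[label=(\alph*)]
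\item The set $\Omega(\cF)$ is closed, and for some $c\in[0,1]$,
\[
\Omega(\cF)=\{(x,y): 0\le x\le c,\ 0\le y\le g(\cF,x)\}.
\]
\item The function $g(\cF)$ is left-continuous and almost everywhere differentiable. It has at most countably many discontinuities, and each of them is a downward jump.
\end{enumerate}
\end{thm}

As in \cite{LM}, part (b) comes from closedness and a monotone auxiliary function. There the function is $g(\cF,x)^{(r-1)/r}-x$, and its monotonicity is obtained by adding isolated vertices and applying the Kruskal--Katona theorem. We use the cruder function $g(\cF,x)-rx$. Its monotonicity needs only a count of deleted edges, and the same count gives the description of $\Omega(\cF)$ in part (a).

\subsection{Hypergraphs without a non-star covered clique}
A pair of vertices is covered in an $r$-graph if some edge contains it. An $r$-graph is a star if some vertex, called a center, lies in all of its edges. The first family below is due to Mubayi \cite{MU06}.

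\begin{dfn}\label{dfn-D}
Let $\ell\ge r\ge 3$. An $r$-graph $F$ belongs to $\cK^r_{\ell+1}$ if $|F|\le\binom{\ell+1}2$ and $F$ has a set of $\ell+1$ vertices, called a core, all of whose pairs are covered in $F$. Let $\cD^r_{\ell+1}$ consist of the members of $\cK^r_{\ell+1}$ that are not stars.
\end{dfn}

Both families are finite up to isomorphism and isolated vertices. The family $\cD^3_4$ is exactly the family $\cD$ of \cite[Definition 3.1]{LM}, and $\cD^r_{r+1}$ is the family $\cD^r$ of the appendix of \cite{LM}. Write $(\ell)_s=\ell(\ell-1)\cdots(\ell-s+1)$.

\begin{thm}\label{thm-jump}
Let $\ell\ge r\ge 3$, and put $x_0=(\ell)_{r-1}/\ell^{r-1}$ and $y_0=(\ell)_r/\ell^r$. Then $\proj\Omega(\cD^r_{\ell+1})=[0,1]$, the maximum of $g(\cD^r_{\ell+1})$ is $y_0$, and
\[
g(\cD^r_{\ell+1},x_0)=y_0,\qquad\text{while}\qquad g(\cD^r_{\ell+1},x)=0\quad\text{for all }x\in(x_0,1].
\]
\end{thm}

Since $x_0<1$ and $y_0>0$, this is a jump. For $\ell=r$ we have $x_0=(r-1)!/r^{r-2}$ and $y_0=r!/r^r$. Theorem 1.12 of \cite{LM} (for $r=3$) and Theorem 8.1 of \cite{LM} (for all $r\ge3$) assert the same projection and the same value at $x_0$, and that $g(\cD^r_{r+1},x)<y_0-\delta_0$ to the right of $x_0$ for some unspecified $\delta_0>0$. Theorem \ref{thm-jump} gives these statements for every $\delta_0<r!/r^r$.

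The proof in \cite{LM} starts from Pikhurko's exact and stability theorems for expanded cliques \cite{PI13}. It then takes a largest $r$-partite subgraph of the graph of covered pairs and compares bad pairs with missing pairs in a case analysis, once for $r=3$ and again, at greater length, for general $r$. We avoid all of this by determining the $\cD^r_{\ell+1}$-free $r$-graphs exactly (Lemma \ref{lem-star}). The only outside results used in our proofs are Maclaurin's inequality and the standard properties of monotone functions.

We prove Theorem \ref{thm-shape} in Section 2 and Theorem \ref{thm-jump} in Section 3, and close with some remarks in Section 4. The separate results of \cite{LM} on cancellative hypergraphs and on expansions of cliques are neither used nor reproved.

\section{General theory}
Throughout this section $r\ge 3$ and $\cF$ are fixed, and we write $\Omega=\Omega(\cF)$ and $g=g(\cF)$. An $(r-1)$-set lies in at most $n-r+1$ edges of an $n$-vertex $r$-graph, and
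\begin{equation}\label{eq-binom}
(n-r+1)\binom n{r-1}=r\binom nr.
\end{equation}

\subsection{Basic properties}
The next lemma lets us move down and to the left inside $\Omega$. Its last step uses the fact that $O(n^{r-1})$ edges suffice to generate a shadow, which also underlies Algorithm 1 of \cite{LM}.

\begin{lemma}\label{lem-delete}
Suppose that $(x,y)\in\Omega$, that $0\le x'\le x$, and that
\[
0\le y'\le\max\{0,\ y-r(x-x')\}.
\]
Then $(x',y')\in\Omega$.
\end{lemma}
\begin{proof}
Let $\cH$ run through a sequence of $\cF$-free $r$-graphs realizing $(x,y)$, and let $n=v(\cH)$. Choose $\cA\subset\partial\cH$ with $|\cA|=(x'+o(1))\binom n{r-1}$, and delete from $\cH$ every edge that contains a member of $\partial\cH\setminus\cA$. By \eqref{eq-binom}, the number of deleted edges is at most
\[
(n-r+1)\,|\partial\cH\setminus\cA|=\bigl(r(x-x')+o(1)\bigr)\binom nr.
\]
So the remaining edge density is at least $y'-o(1)$. Deleting further edges if necessary, we obtain a spanning subgraph $\cG$ of $\cH$ with $d(\cG)=y'+o(1)$ and $\partial\cG\subset\cA$.

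As long as $|\partial\cG|<|\cA|$, add to $\cG$ an edge of $\cH$ containing a member of $\cA\setminus\partial\cG$. Each step increases $|\partial\cG|$ by at least $1$ and at most $r$. Hence the process stops after at most $|\cA|=o(n^r)$ steps, with $|\cA|\le|\partial\cG|<|\cA|+r$. The resulting subgraphs of $\cH$ are $\cF$-free and realize $(x',y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shape}(a)]
By its definition,
\[
\Omega=\bigcap_{m\ge r}\overline{\bigl\{(d(\partial\cH),d(\cH)):\ \cH\text{ is $\cF$-free and }v(\cH)\ge m\bigr\}},
\]
so $\Omega$ is compact. It contains $(0,0)$, which edgeless $r$-graphs realize. Thus $\proj\Omega$ has a largest element $c$, and the supremum defining $g(x)$ is attained. Lemma \ref{lem-delete} with $x=c$ and $y'=0$ gives $\proj\Omega=[0,c]$. With $x'=x$ and $y=g(x)$ it gives $\{x\}\times[0,g(x)]\subset\Omega$.
\end{proof}

\subsection{Continuity and differentiability}
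We use the following classical result.

\begin{thm}[see {\cite[Chapter 3]{SS}}]\label{thm-monotone}
A monotone real function on a compact interval has one-sided limits everywhere, is continuous outside a countable set, and is differentiable almost everywhere.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-shape}(b)]
By Lemma \ref{lem-delete}, $g(x')\ge g(x)-r(x-x')$ whenever $0\le x'\le x\le c$. In other words, $g(x)-rx$ is nonincreasing. Therefore $g$ has all three properties in Theorem \ref{thm-monotone}, and its one-sided limits satisfy $g(x^-)\ge g(x)\ge g(x^+)$.

For $x\in(0,c]$ the point $(x,g(x^-))$ lies in the closed set $\Omega$, so $g(x^-)\le g(x)$. Hence $g$ is left-continuous. Double counting gives $r|\cH|\le(n-r+1)|\partial\cH|$ for every $n$-vertex $r$-graph $\cH$, so $0\le g(x)\le x$ by \eqref{eq-binom}, and $g$ is continuous at $0$. Thus every discontinuity $x$ lies in $(0,c)$ and satisfies $g(x^-)=g(x)>g(x^+)$.
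\end{proof}

\section{A point of discontinuity}
Fix $\ell\ge r\ge 3$, and write $\cK=\cK^r_{\ell+1}$ and $\cD=\cD^r_{\ell+1}$. The following lemma is the main point of the paper. The idea is that a star in $\cK$ needs only $\binom\ell2$ of the $\binom{\ell+1}2$ edges allowed to it. By a standard Helly-type argument, $r$ of the spare edges are enough to destroy every center.

\begin{lemma}\label{lem-star}
An $r$-graph is $\cD$-free if and only if it is a star or is $\cK$-free.
\end{lemma}
\begin{proof}
Stars and $\cK$-free $r$-graphs are clearly $\cD$-free. Conversely, suppose that $\cH$ is $\cD$-free, is not a star, and contains some $F\in\cK$. Then $F$ is a star, say with center $z$. Take a set $T$ of $\ell$ vertices of a core of $F$ with $z\notin T$, and for each pair in $T$ choose an edge of $F$ covering it. All the chosen edges contain $z$, so together they cover every pair in $T\cup\{z\}$.

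Let $E$ be one of these edges. Since $\cH$ is not a star, for each $v\in E$ we can also choose an edge of $\cH$ that misses $v$. In total we have chosen at most
\[
\binom\ell2+r\le\binom{\ell+1}2
\]
edges. They cover every pair in $T\cup\{z\}$, and no vertex lies in all of them. So they form a member of $\cD$, a contradiction.
\end{proof}

It remains to bound the two densities of a $\cK$-free $r$-graph. The next lemma is a special case of Zykov's theorem on counting cliques \cite{ZY49}. For completeness we include the well-known proof by shifting weights, which goes back to Motzkin and Straus \cite{MS65} (see also Frankl and R\"odl \cite{FR84}). It uses Maclaurin's inequality \cite[Theorem 52]{HLP}: for $1\le s\le\ell$, the $s$-th elementary symmetric polynomial of $\ell$ nonnegative numbers with sum $1$ is at most $\binom\ell s\ell^{-s}$.

\begin{lemma}\label{lem-count}
Every $\cK$-free $r$-graph $\cH$ on $n$ vertices satisfies
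\[
|\cH|\le\binom\ell r\left(\frac n\ell\right)^r\qquad\text{and}\qquad|\partial\cH|\le\binom\ell{r-1}\left(\frac n\ell\right)^{r-1}.
\]
\end{lemma}
\begin{proof}
Let $(\cG,s)$ be $(\cH,r)$ or $(\partial\cH,r-1)$. Consider $p(w)=\sum_{A\in\cG}\prod_{v\in A}w_v$, where $w$ ranges over the nonnegative weightings of $V(\cH)$ with total weight $1$. Among the maximizers of $p$, choose $w$ with smallest support $W$.

Suppose that some pair $\{u,v\}\subset W$ is not covered in $\cH$. Then no monomial of $p$ contains both $w_u$ and $w_v$, so $p$ changes affinely as weight is moved between $u$ and $v$. Moving all of their weight to a suitable one of them gives a maximizer with smaller support, which is impossible.

So all pairs in $W$ are covered. It follows that $|W|\le\ell$, since otherwise one edge for each pair in an $(\ell+1)$-subset of $W$ would give a member of $\cK$. Comparing $w$ with the uniform weighting and applying Maclaurin's inequality, we get
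\[
\frac{|\cG|}{n^s}\le p(w)\le\sum_{A\in\binom Ws}\prod_{v\in A}w_v\le\binom\ell s\ell^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jump}]
The $r$-graph of all $r$-sets through a fixed vertex is $\cD$-free and has shadow density $1$. So $\proj\Omega(\cD)=[0,1]$ by Theorem \ref{thm-shape}(a).

Split $n$ vertices into $\ell$ parts as equally as possible, and let $T_r(n,\ell)$ consist of the $r$-sets with at most one vertex in each part. It is $\cK$-free, because any $\ell+1$ vertices include two from the same part. For $n\ge\ell$ its shadow is $T_{r-1}(n,\ell)$. Hence these $r$-graphs realize $(x_0,y_0)$, and $(x_0,y_0)\in\Omega(\cD)$.

Now let a sequence of $\cD$-free $r$-graphs realize $(x,y)$. By Lemma \ref{lem-star}, it has a subsequence consisting only of stars or only of $\cK$-free $r$-graphs. In the first case $y=0$, since a star on $n$ vertices has edge density at most $r/n$. In the second case $x\le x_0$ and $y\le y_0$ by Lemma \ref{lem-count}. Therefore $\max g(\cD)=g(\cD,x_0)=y_0$, and $g(\cD,x)=0$ for all $x\in(x_0,1]$.
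\end{proof}

\section{Concluding remarks}
The proof of Theorem \ref{thm-jump} shows that
\[
\Omega(\cD^r_{\ell+1})=\Omega(\cK^r_{\ell+1})\cup\bigl([0,1]\times\{0\}\bigr).
\]
The region $\Omega(\cK^r_{\ell+1})$ was found in \cite[Corollary 1.18]{LM}, so $g(\cD^r_{\ell+1})$ is now known everywhere. For example, $g(\cD^3_4,x)$ equals $x^{3/2}/\sqrt6$ on $[0,2/3]$ and $0$ on $(2/3,1]$; see Figure \ref{fig-D}. Also, $y_0\to1$ as $\ell\to\infty$, so for each $r\ge 3$ finite families produce jumps of height arbitrarily close to $1$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=7,yscale=9]
\fill[black!15] (0,0) -- plot[domain=0:0.6667,samples=60] (\x,{\x*sqrt(\x)/2.4495}) -- (0.6667,0) -- cycle;
\draw[->] (0,0)--(1.1,0) node[below] {$x$};
\draw[->] (0,0)--(0,0.3) node[left] {$y$};
\draw[dotted] (0,0.2222)--(0.6667,0.2222)--(0.6667,0);
\draw[very thick] plot[domain=0:0.6667,samples=60] (\x,{\x*sqrt(\x)/2.4495});
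\draw[very thick] (0.6667,0)--(1,0);
\node[circle,fill,inner sep=1.4pt] at (0.6667,0.2222) {};
\node[circle,draw,fill=white,inner sep=1.4pt] at (0.6667,0) {};
\node[below left] at (0,0) {$0$};
\node[below] at (0.6667,-0.005) {$2/3$};
\node[below] at (1,-0.005) {$1$};
\node[left] at (0,0.2222) {$2/9$};
\end{tikzpicture}
\caption{The graph of $g(\cD^3_4)$.}\label{fig-D}
\end{figure}

Lemma \ref{lem-star} uses the fact that a member of $\cK^r_{\ell+1}$ may have edges covering no pair of its core, as the definition in \cite{MU06,PI13,LM} allows. If one forbids only those members of $\cD^r_{\ell+1}$ that are formed by selecting one edge for each pair of a core, then the lemma fails: consider the disjoint union of a large complete star and $T_r(n,\ell)$. The stability argument of \cite{LM} uses only such members, and we make no claim about this smaller family.

Each family in Theorem \ref{thm-jump} has a single jump, and our arguments do not settle the following question.

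\begin{prob}[Liu--Mubayi {\cite[Problem 6.1]{LM}}]
Is there a family $\cF$ for which the set of discontinuities of $g(\cF)$ is infinite?
\end{prob}

\end{document}
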